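# The optimal sup bound for doubly nonlinear diffusion with inhomogeneous density on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best bound for $\|u(t)\|_\infty$ in terms of the initial mass for $\rho u_t=\Delta_pu^q$ with $q(p-1)\neq1$. The estimate is two-sided, holds on every connected noncompact manifold for an arbitrary density, and has constants depending only on $p$ and $q$. On the manifolds considered by Andreucci and Tedeev we compute it for every nonincreasing radial density. This removes their restrictions on the density, gives the critical decay rates, and yields necessary and sufficient conditions for universal bounds and for extinction.

## 1. Introduction

Let $M$ be a connected noncompact Riemannian manifold of dimension $N$, with volume measure $\mu$. Let $\rho>0$ be measurable, with $\rho$ and $1/\rho$ locally bounded, and put $d\nu=\rho\,d\mu$. For $p>1$ and $q>0$ we study
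$$\rho u_t=\Delta_pu^q,\qquad 0\le u(0)=u_0\in L^1(\nu),\qquad \delta:=q(p-1)-1\ne0. \tag{1}$$
Up to a constant factor in time, this is the equation of [1], with $q=(m+p-2)/(p-1)$ and $\delta=p+m-3$.

As in [1], *the solution* is the limit of solutions of Dirichlet problems on an exhaustion of $M$ (see Section 2). The best sup bound in terms of the mass is
$$U(t,Q)=\sup\Big\{\|u(t)\|_\infty:\ \int u_0\,d\nu\le Q\Big\}.$$

Let $B_r$ be the open ball about a fixed point $o$, and let $V(r)=\mu(B_r)$. When $\rho$ depends only on the distance $r$ from $o$, put
$$\psi(r)=(\rho(r)V(r))^{\delta}\rho(r)r^p .$$

### 1.1 Previous results

The main theorem of Andreucci and Tedeev [1] assumes that $M$ is complete, $p<N$, and $|\partial E|\ge h(\mu(E))$. Here $\omega(s)=s^{(N-1)/N}/h(s)$ is nondecreasing, $V'\asymp h(V)$, and for some $c\in(0,1)$
$$h(V(r))\ge \frac{cV(r)}r,\qquad rV'(r)\le NV(r),\qquad c\int_0^k\frac{ds}{V^{-1}(s)^p}\le\frac{k}{V^{-1}(k)^p}. \tag{2}$$
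The density is radial and nonincreasing, $\rho V$ is increasing, and:

* for $r>1$, $r^{\alpha_1}\rho$ is nonincreasing and $r^{\alpha_2}\rho$ is nondecreasing, where $0<\alpha_1<\alpha_2<p$;
* $\rho\,\omega(V)^{Np/(N-p)}$ is eventually nonincreasing ("closeness to the threshold");
* if $\delta<0$, then $\psi$ increases from $0$ to $\infty$ and $\eta_0:=(N-\alpha_1)\delta+p-\alpha_2>0$.

The conclusion is
$$U(t,Q)\le \frac{Q}{\rho(R)V(R)}\quad\text{when }\psi(R)=\gamma_0tQ^\delta. \tag{3}$$
They also prove the universal bound $\|u(t)\|_\infty\le Ct^{-1/\delta}$ when $\delta>0$ and $\rho\le Cr^{-\alpha}$ with $\alpha>p$. For $\delta>0$, compactly supported data and large times, [2] obtains the rate (3) without closeness, still for densities decaying no faster than $r^{-\alpha}$ with $\alpha<p$.

Other work treats particular geometries or densities.

* For $\rho=1$, Sürig [3] shows that Euclidean decay estimates are equivalent to the Sobolev inequality.
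* For $\rho=1$ and $\delta<0$, Grigor'yan, Sun and Sürig [4] prove sharp upper estimates under nonnegative Ricci curvature.
* For $\rho=1$ and $p=2$, non-power rates are known on Cartan–Hadamard manifolds with a spectral gap [5] and under nonnegative Ricci curvature [6].
* In $\mathbb R^N$, see [7] for a class of non-power densities and [8] for the critical density $|x|^{-2}$ with $p=2$.
* Sürig [9, 10] proves extinction under a Sobolev inequality and an integrability condition on $\rho$.

I know of no earlier two-sided determination of $U$ for general $M$ and $\rho$, even for $p=2$.

### 1.2 New results

A *domain* is a nonempty relatively compact open set. For a domain $\Omega$ and bounded $g\ge0$, let $P_\Omega g\in W_0^{1,p}(\Omega)$ be the solution of $-\Delta_pz=\rho g$. Define
$$\mathcal T(v)=\sup_{\nu(\Omega)\le v}\|P_\Omega1\|_\infty^{p-1},\qquad 
\mathcal G(v)=\sup_{\nu(\Omega)\le v}\ \sup_{\int g\,d\nu\le1}\Big(\int (P_\Omega g)^{1/q}d\nu\Big)^{1+\delta}.$$
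Both are nondecreasing, with values in $(0,\infty]$. The first measures torsion functions and the second measures Green functions. Put
$$\Psi(v)=v^\delta\mathcal T(v)\ \text{ if }\delta>0,\qquad \Psi(v)=\mathcal G(v)\ \text{ if }\delta<0.$$

**Theorem 1.** *There is $C=C(p,q)$ such that, for every $M$ and $\rho$ as above and all $t,Q,v>0$,*
$$tQ^\delta\ge C\Psi(v)\ \Longrightarrow\ U(t,Q)\le \frac{CQ}v,\qquad\quad tQ^\delta\le \frac{\Psi(v)}C\ \Longrightarrow\ U(t,Q)\ge \frac Q{Cv}.$$
*If $\delta>0$, then*
$$U(t,Q)\asymp\sup_{v>0}\min\big\{Q/v,\ (\mathcal T(v)/t)^{1/\delta}\big\}. \tag{4}$$
*In particular, a bound independent of $Q$ holds if and only if $\mathcal T(\infty)<\infty$. If $\delta<0$, the supremum of the extinction times of solutions of mass at most $Q$ is comparable to $Q^{-\delta}\mathcal G(\infty)$.*

For explicit formulas, assume that $M$ is complete and that, for some $c_0>0$ and $p<\beta\le n$:

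**(V)** $c_0(R/r)^\beta\le V(R)/V(r)\le c_0^{-1}(R/r)^n$ for $0<r<R$.

**(FK)** $c_0\int|f|^pd\mu\le r^p\int|\nabla f|^pd\mu$ for compactly supported $f\in W^{1,p}(M)$ with $\mu\{f\ne0\}\le V(r)$.

Both follow from the geometric hypotheses of [1] (Section 5). Put
$$I(R)=\int_0^R(r^p\rho(r))^{\frac1{p-1}}\frac{dr}r,\qquad J(R_0,R)=\int_{R_0}^R\psi(r)^{\frac1{1+\delta}}\frac{dr}r,$$
$$\Theta(R)=\nu(B_R)^\delta I(R)^{p-1}\ \text{ if }\delta>0,\qquad\Theta(R)=J(0,R)^{1+\delta}\ \text{ if }\delta<0 .$$

**Theorem 2.** *Assume (V) and (FK), and let $\rho$ be any positive nonincreasing radial density. With constants depending only on $p,q,c_0,\beta,n$,*
$$tQ^\delta\ge C\Theta(R)\Longrightarrow U(t,Q)\le\frac{CQ}{\nu(B_R)},\qquad tQ^\delta\le\frac{\Theta(R)}C\Longrightarrow U(t,Q)\ge\frac{Q}{C\nu(B_R)}.$$

*(a) Let $\delta>0$. Then*
$$U(t,Q)\asymp\sup_{R>0}\min\big\{Q/\nu(B_R),\ (I(R)^{p-1}/t)^{1/\delta}\big\}. \tag{5}$$
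*A universal bound holds if and only if $I(\infty)<\infty$.*

*(b) Let $\delta<0$. Then the lower bound holds for every solution, in the following form. Suppose $u_0$ has mass $Q$, more than half of it in $B_{R_0}$. If $R>16R_0$ and $CtQ^\delta\le J(16R_0,R)^{1+\delta}$, then $\int_{B_R}u(t)\,d\nu\ge Q/4$.*

*(c) Let $-p/N<\delta<0$. If $J(1,\infty)<\infty$, every solution vanishes in finite time. Otherwise no nonzero solution does.*

Call $f$ *almost increasing* if $f(r)\le Cf(R)$ for $0<r<R$.

**Corollary 3.** *In Theorem 2, suppose that for some $\varepsilon>0$ the function $r^{p-\varepsilon}\rho(r)$ (if $\delta>0$) or $r^{-\varepsilon}\psi(r)$ (if $\delta<0$) is almost increasing. Then, with $C$ depending also on this hypothesis,*
$$tQ^\delta\ge C\psi(R)\Longrightarrow U\le \frac Q{\rho(R)V(R)},\qquad tQ^\delta\le\frac{\psi(R)}C\Longrightarrow U\ge \frac Q{\rho(R)V(R)}.$$

This contains (3), needs no closeness condition, and includes the reverse inequality.

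**Examples.** Let $M=\mathbb R^d$ or $\mathbb R^d\times S^{N-d}$, with $d>p$ and $N\delta+p>0$. Put $\alpha_*=(d\delta+p)/(1+\delta)$. As $t\to\infty$, Theorem 2 gives the following rates.

| Range | Density | Behaviour |
|---|---|---|
| $0\le\alpha<\min(p,\alpha_*)$ | $(1+r)^{-\alpha}$ | $U(t,1)\asymp t^{-\frac{d-\alpha}{(d-\alpha)\delta+p-\alpha}}$ |
| $\delta>0$, $0\le b<p-1$ | $(e+r)^{-p}\log^{-b}(e+r)$ | $U(t,1)^\delta\asymp t^{-1}(\log t)^{p-1-b}$ |
| $\delta>0$, $b=p-1$ | same | $U(t,1)^\delta\asymp t^{-1}(\log\log t)^{p-1}$ |
| $\delta>0$, $b>p-1$ | same | universal bound |
| $\delta<0$ | $(1+r)^{-\alpha_*}$ | $-\log\lVert u(t)\rVert_\infty\asymp t^{1/(1+\delta)}$ for every $u\neq0$ |

The sup bounds of [1] cover only the first row, and only for $\alpha\ge p(N-d)/(N-p)$. The second row shows that (3) is false at $\alpha=p$.

The case $\delta=0$ is excluded, as in [1]. For $\delta>0$ our lower bounds concern the worst datum of a given mass.

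## 2. Preliminaries

Write $W(D)=W^{1,p}_0(D)$ and extend its elements by zero. For bounded $g$, put
$$\langle Af,\phi\rangle=\int|\nabla f|^{p-2}\nabla f\cdot\nabla\phi\,d\mu,\qquad\langle g,\phi\rangle=\int g\phi\,d\nu .$$
Then (1) reads $u_t+Au^q=0$, and $AP_\Omega g=g$ in $\Omega$. Each domain supports Poincaré and Sobolev inequalities, so $P_\Omega g$ exists and is unique, nonnegative and bounded.

We use three standard facts.

* If $f\in W^{1,p}(\Omega)$ and $0\le f\le\tilde f\in W(\Omega)$, then $f\in W(\Omega)$.
* If $Af_1\le Af_2$ in $\Omega$ and $(f_1-f_2)_+\in W(\Omega)$, then $f_1\le f_2$ in $\Omega$.
* For $Z_j\ge0$, $b>1$ and $\varepsilon>0$, induction gives
$$Z_{j+1}\le Kb^jZ_j^{1+\varepsilon}\ \text{ and }\ KZ_0^\varepsilon\le b^{-1/\varepsilon}\quad\Longrightarrow\quad Z_j\le b^{-j/\varepsilon}Z_0\to0. \tag{6}$$

For a domain $D$, let $\mathcal C(D)$ consist of the bounded nonnegative $u\in C([0,\infty);L^1(D))$ with $u^q\in L^p(0,T;W(D))$ and $u_t\in L^{p'}(0,T;W(D)^*)$ for all $T$. A *Dirichlet solution* is a function $u\in\mathcal C(D)$ with $u_t+Au^q=0$. The next proposition is standard, and the Appendix proves it in our setting.

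**Proposition 4.**

*(a) Each bounded $u_0\ge0$ on $D$ is the initial value of a unique Dirichlet solution. Its mass and sup norm are nonincreasing in time.*

*(b) Let $u$ be a Dirichlet solution on $D$, and let $D'\subset D$. Suppose $w\in\mathcal C(D')$ satisfies $w_t+Aw^q\le g$ in $D'$, where $0\le g\in L^\infty(D')$. Then*
$$\int(w(t)-u(t))_+d\nu\le\int(w(0)-u(0))_+d\nu+t\int g\,d\nu .$$

*(c) Let $u\in\mathcal C(D)$. Let $b(x,s)$ be measurable in $x$, continuous and nondecreasing in $s$, and bounded for bounded $s$. If $b(\cdot,u)\in L^p(0,T;W(D))$, then*
$$\Big[\int_D\int_0^{u(x,t)}b(x,s)\,ds\,d\nu\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\langle u_t,b(\cdot,u)\rangle\,dt\qquad(0\le t_1<t_2<T).$$

Given an exhaustion $D_k$ of $M$, the Dirichlet solutions with data $\min(u_0,k)1_{D_k}$ increase with $k$, by (b). Their limit is the solution of (1). It dominates every Dirichlet solution with initial value at most $u_0$, so it does not depend on the exhaustion.

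Hence $U(t,Q)$ is also the supremum of $\|u(t)\|_\infty$ over all Dirichlet solutions of mass at most $Q$. Our upper bounds pass to any a.e. limit of such solutions, including those used for measure data in [1].

If $u$ is a Dirichlet solution, so is $\lambda u(\lambda^\delta t)$. Comparing the two for $\lambda\ge1$ gives the Bénilan–Crandall monotonicity [11]:
$$t^{1/\delta}u(t)\ \text{ is nondecreasing if }\delta>0\text{ and nonincreasing if }\delta<0. \tag{7}$$

Call $s>0$ *regular* if $u^q(s)\in W(D)$ and
$$g_h:=\frac{u(s)-u(s+h)}h\to Au^q(s)\quad\text{in }W(D)^*\text{ as }h\downarrow0.$$
Almost every $s$ is regular, by Lebesgue's differentiation theorem.

**Lemma 5.** *Let $f\in W(D)$ and $\ell,\varepsilon>0$. There is a domain $\Omega\subset D$ with $(f-\ell)_+\in W(\Omega)$ and $\nu(\Omega\setminus\{f\ge\ell\})<\varepsilon$.*

*Proof.* Take $f_i\in C_c^\infty(D)$ converging to $f$ in $W^{1,p}$ and a.e. The open sets $\Omega_j=\bigcup_{i\ge j}\{f_i>\ell\}$ decrease to a subset of $\{f\ge\ell\}$, up to a null set. Also $(f-\ell)_+=\lim_i(f_i-\ell)_+\in W(\Omega_j)$. Take $j$ large. If $\Omega_j$ is empty, take a small ball instead. ∎

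**Lemma 6.** *Let $f\in W(D)$ and $(f-\ell)_+\in W(\Omega)$, where $\Omega\subset D$, $\nu(\Omega)\le v$ and $\mathcal G(v)<\infty$. If bounded functions $g_h$ converge to $Af$ in $W(D)^*$, then*
$$\Big(\int(f-\ell)_+^{1/q}d\nu\Big)^{1+\delta}\le\mathcal G(v)\limsup_{h\to0}\int_\Omega(g_h)_+d\nu .$$

*Proof.* Let $f_h\in f+W(\Omega)$ solve $Af_h=g_h$ in $\Omega$. Then
$$\langle Af_h-Af,f_h-f\rangle=o(1)\|\nabla(f_h-f)\|_p.$$
The usual monotonicity inequalities for the $p$-Laplacian give $f_h\to f$ in $W^{1,p}$.

Since $(f_h-\ell)_+\le(f-\ell)_++|f_h-f|\in W(\Omega)$, comparison gives $(f_h-\ell)_+\le P_\Omega((g_h)_+)$. By homogeneity, every bounded $g\ge0$ satisfies
$$\Big(\int(P_\Omega g)^{1/q}d\nu\Big)^{1+\delta}\le\mathcal G(v)\int_\Omega g\,d\nu.$$
Apply this to $(g_h)_+$ and use Fatou's lemma. ∎

## 3. Proof of Theorem 1

Constants in this section depend only on $p$ and $q$. For $p=2$, combining (7) with potential estimates is the Green function method of Bonforte and Vázquez; see [12, 6]. Here we use nonlinear potentials of the level sets of the solution.

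### 3.1 Upper bound for $\delta>0$

Let $u$ be a Dirichlet solution of mass at most $Q$. Let $s$ be regular and put $K=\|u(s)\|_\infty$. By (7), $g_h\le u(s)/(\delta s)$, so $Au^q(s)\le K/(\delta s)$.

Suppose $K>2Q/v$. Then $\nu\{u(s)\ge K/2\}<v$. Lemma 5 gives $\Omega$ with $\nu(\Omega)\le v$ and $(u^q(s)-(K/2)^q)_+\in W(\Omega)$. By comparison,
$$u^q(s)-(K/2)^q\le\Big(\frac K{\delta s}\Big)^{1/(p-1)}P_\Omega1 .$$
Taking suprema gives $(1-2^{-q})^{p-1}K^\delta\le\mathcal T(v)/(\delta s)$. Letting regular times increase to $t$, we obtain
$$U(t,Q)\le\max\{2Q/v,\ C(\mathcal T(v)/t)^{1/\delta}\}. \tag{8}$$

### 3.2 Lower bound for $\delta>0$

We use a power of the torsion function as a subsolution, a device from sublinear elliptic theory (compare [13]). Let $\nu(\Omega)\le v$, and put
$$\tau=\|P_\Omega1\|_\infty^{p-1},\qquad z=\frac{P_\Omega1}{\|P_\Omega1\|_\infty},\qquad F=z^{(p-1)/\delta},\qquad\gamma=\frac{1+\delta}\delta>1 .$$
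Then $Az=1/\tau$, $F^q=z^\gamma\in W(\Omega)$, and
$$|\nabla F^q|^{p-2}\nabla F^q=\gamma^{p-1}F|\nabla z|^{p-2}\nabla z .$$
Test $Az=1/\tau$ with $\phi\,(z+\varepsilon)^{(p-1)/\delta}$, where $0\le\phi\in C_c^\infty(\Omega)$. Drop the nonnegative term containing $|\nabla z|^p$ and let $\varepsilon\to0$. This gives $AF^q\le\gamma^{p-1}F/\tau$.

Therefore
$$w(t)=\big((v/Q)^\delta+\delta\gamma^{p-1}t/\tau\big)^{-1/\delta}F$$
satisfies $w_t+Aw^q\le0$ in $\Omega$. Also $\|F\|_\infty=1$, so $w(0)$ has mass at most $Q$. By Proposition 4(b), the Dirichlet solution starting from $w(0)$ dominates $w$. Taking the supremum over $\Omega$ gives
$$U(t,Q)\ge c\min\{Q/v,\ (\mathcal T(v)/t)^{1/\delta}\}. \tag{9}$$

Estimates (8) and (9) prove both implications for $\delta>0$.

Let $k>0$ be the right side of (4). By (9), $U\ge ck$. If $k<\infty$, take $v=Q/(2k)$. The definition of $k$ forces $(\mathcal T(v)/t)^{1/\delta}\le k$, so (8) gives $U\le Ck$. This proves (4), and hence $\sup_QU(t,Q)\asymp(\mathcal T(\infty)/t)^{1/\delta}$.

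### 3.3 Upper bound for $\delta<0$

Assume $\mathcal G(v)<\infty$, and let $u$ be a Dirichlet solution of mass at most $Q$. Fix $t$ and put
$$\kappa=-1/\delta,\qquad y(s)=(t/s)^\kappa u(s),\qquad Y(s,k)=\int_{\{y(s)\ge k\}}y(s)\,d\nu .$$
By (7), $y$ and $Y$ are nonincreasing in $s$. On $[t/2,t]$ we have $u\le y\le2^\kappa u$.

**Claim.** If $t/2\le s'<s''\le t$ and $k>2^\kappa Q/v$, then
$$\Big(\int(y(s'')^q-k^q)_+^{1/q}d\nu\Big)^{1+\delta}\le C\,\mathcal G(v)\frac{Y(s',k)}{s''-s'}. \tag{10}$$

Since $Y$ is monotone, we may assume that $s'$ is regular. We have $\nu\{y(s')\ge k\}<v$. For small $\varepsilon>0$, Lemma 5 gives $\Omega$ such that
$$\nu(\Omega)\le v,\qquad(y(s')^q-k^q)_+\in W(\Omega),\qquad\int_\Omega y(s')\,d\nu\le Y(s',k)+k\varepsilon.$$
The function $E(s)=\int_\Omega y(s)\,d\nu$ is nonnegative and nonincreasing. So there is a regular $s\in(s',s'')$ at which $E$ is differentiable and
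$$-E'(s)\le E(s')/(s''-s').$$

At this time $(g_h)_+\le(y(s)-y(s+h))/h$. Hence $\limsup\int_\Omega(g_h)_+d\nu\le-E'(s)$. With $\ell=(s/t)^{\kappa q}k^q$, monotonicity of $y$ gives
$$2^{-\kappa q}(y(s'')^q-k^q)_+\le(u^q(s)-\ell)_+\le(y(s')^q-k^q)_+ .$$
In particular $(u^q(s)-\ell)_+\in W(\Omega)$. Apply Lemma 6 to $f=u^q(s)$ and let $\varepsilon\to0$. This proves (10).

Now put
$$k=2^{\kappa+1}Q/v,\quad k_j=(2-2^{-j})^{1/q}k,\quad s_j=(1-2^{-j-1})t,\quad Z_j=Y(s_j,k_j)/Q .$$
Where $y\ge k_{j+1}$, we have $y^q-k_j^q\ge2^{-j-2}y^q$. So (10) gives
$$Z_{j+1}\le2^{(j+2)/q}\Big(\frac{C2^j\mathcal G(v)}{tQ^\delta}Z_j\Big)^{1/(1+\delta)},\qquad Z_0\le2^\kappa .$$
Since $1/(1+\delta)>1$, (6) shows that $Z_j\to0$ if $tQ^\delta\ge C\mathcal G(v)$ with $C$ large. As $Y(t,2^{1/q}k)\le QZ_j$, it follows that $u(t)\le2^{1/q}k=CQ/v$.

### 3.4 Lower bound for $\delta<0$

Suppose $2tQ^\delta<\mathcal G(v)$. Choose $\Omega$ and $g$, admissible in the definition of $\mathcal G(v)$, such that $S=\int(P_\Omega g)^{1/q}d\nu$ satisfies $S^{1+\delta}\ge2tQ^\delta$.

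The bounded function $u_0=(Q/S)(P_\Omega g)^{1/q}$ has mass $Q$, and $Au_0^q=(Q/S)^{1+\delta}g$ in $\Omega$. Let $u$ be the Dirichlet solution on $\Omega$ starting from $u_0$. Proposition 4(b), with $w\equiv u_0$, gives
$$\int(u_0-u(t))_+d\nu\le t(Q/S)^{1+\delta}\le Q/2 .$$
Thus $\int_\Omega u(t)\,d\nu\ge Q/2$, and $U(t,Q)\ge Q/(2v)$.

In particular, $U(t,Q)>0$ when $2tQ^\delta<\mathcal G(\infty)$. Letting $v\to\infty$ in Section 3.3 gives $U(t,Q)=0$ when $tQ^\delta\ge C\mathcal G(\infty)$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

By (V) and monotonicity of $\rho$, each of the functions $f(r)=r^p\rho(r)$ and $f(r)=\psi(r)$ satisfies $f(s)\le Cf(r)$ for $r\le s\le4r$. We use this to compare dyadic sums with $I$ and $J$.

### 4.1 Upper bounds for $\mathcal T$ and $\mathcal G$

We use the level set method of Maz'ya and Talenti. Let $z=P_\Omega g$, let $0\le\ell<\ell'$, and put $f=\min\{(z-\ell)_+,\ell'-\ell\}$. Testing with $f$ gives
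$$\int|\nabla f|^pd\mu\le(\ell'-\ell)\int_{\{z>\ell\}}g\,d\nu. \tag{11}$$
We also need, for $x_i\ge0$ and $s,\varepsilon>0$,
$$\sum_j\Big(\sum_{i\le j}2^{-\varepsilon(j-i)}x_i\Big)^s\le C(s,\varepsilon)\sum_ix_i^s. \tag{12}$$
This follows from subadditivity if $s\le1$ and from Young's convolution inequality if $s>1$.

For $j\in\mathbb Z$ put
$$r_j=2^jR,\quad V_j=V(r_j),\quad\nu_j=\nu(B_{r_j}),\quad a_j=r_j^p/V_j,\quad b_j=\rho(r_j)V_j.$$
By (V) and decomposition into annuli,
$$a_j\le C2^{-(\beta-p)(j-i)}a_i\quad(i\le j),\qquad\nu_j\le C\sum_{i\le j}b_i. \tag{13}$$

Let $\nu(\Omega)\le\nu_0$, and put $z_j=\inf\{\ell\ge0:\mu\{z>\ell\}\le V_j\}$. This sequence is nonincreasing, vanishes for large $j$, and tends to $\|z\|_\infty$ as $j\to-\infty$. Moreover $\mu\{z>z_j\}\le V_j$, and $\mu\{z\ge z_j\}\ge V_j$ when $z_j>0$.

Since $\rho$ is nonincreasing, $B_{r_j}$ maximizes $\nu$ among sets of volume at most $V_j$. So $\nu\{z>z_j\}\le\min(\nu_j,\nu_0)$. Apply (FK) and (11) with $\ell=z_j$ and $\ell'=z_{j-1}$ to get
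$$(z_{j-1}-z_j)^{p-1}\le Ca_j\int_{\{z>z_j\}}g\,d\nu. \tag{14}$$

For $g=1$, (12)–(14) give
$$\|z\|_\infty\le C\sum_{j}(a_j\min(\nu_j,\nu_0))^{\frac1{p-1}}\le C\sum_{j\le0}(a_j\nu_j)^{\frac1{p-1}}\le C\sum_{i\le0}(a_ib_i)^{\frac1{p-1}}\le CI(R).$$

If $\int g\,d\nu\le1$, summing (14) gives $z_{j-1}\le Ca_j^{1/(p-1)}$. Since $a_i^{1/(1+\delta)}b_i=\psi(r_i)^{1/(1+\delta)}$, we obtain
$$\int z^{1/q}d\nu\le z_0^{1/q}\nu_0+\sum_{j\le0}z_{j-1}^{1/q}\nu_j\le C\sum_{j\le0}a_j^{\frac1{1+\delta}}\nu_j\le C\sum_{i\le0}a_i^{\frac1{1+\delta}}b_i\le CJ(0,R).$$

Thus $\Psi(\nu(B_R))\le C\Theta(R)$ for both signs of $\delta$. Theorem 1 now gives the first implication of Theorem 2.

### 4.2 Lower bound for $\delta>0$

Let $w=P_{B_{4r}}1$. Define $\ell$ by $\ell^{p-1}=\theta r^p\rho(4r)$, with $\theta$ small and to be chosen. We claim that $w\ge\ell/4$ on $B_r$.

Let $\eta\ge0$ be Lipschitz with compact support in $B_{4r}$. Testing with $\eta^p(k-w)_+$ and using Young's inequality gives
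$$\int\eta^p(k-w)_+d\nu+\int|\nabla(\eta(k-w)_+)|^pd\mu\le C\int(k-w)_+^p|\nabla\eta|^pd\mu. \tag{15}$$
Put
$$k_j=(1+2^{-j})\ell/4,\qquad B^j=B_{(1+2^{-j})r},\qquad Z_j=\frac{\mu(B^j\cap\{w<k_j\})}{V(2r)}.$$

First take $k=\ell$, and $\eta=1$ on $B_{2r}$ with $|\nabla\eta|\le1/r$. The first term in (15) gives $Z_0\le C\theta$.

Next take $k=k_j$, and $\eta=1$ on $B^{j+1}$, $\eta=0$ outside $B^j$, with $|\nabla\eta|\le2^{j+1}/r$. By (V), $Z_jV(2r)=V(s)$ for some $s\le CrZ_j^{1/n}$. Applying (FK) to $\eta(k_j-w)_+$, followed by (15), gives
$$Z_{j+1}\le C4^{pj}Z_j^{1+p/n}.$$
For small $\theta$, (6) proves the claim.

Comparison in $B_r$ now gives $w\ge\ell/4+P_{B_r}1$ there. Hence
$$\|P_{B_{4r}}1\|_\infty\ge\|P_{B_r}1\|_\infty+c\big((4r)^p\rho(4r)\big)^{1/(p-1)}.$$
Summing over $r=4^{-j}R$, $j\ge1$, gives $\|P_{B_R}1\|_\infty\ge cI(R)$.

Together with Section 4.1, this proves $\mathcal T(\nu(B_R))\asymp I(R)^{p-1}$. The second implication and part (a) follow from Theorem 1. If $\nu(M)<\infty$, the values $v\ge\nu(M)$ do not increase the supremum in (4), because every domain lies in a ball.

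### 4.3 Lower bound for $\delta<0$

We estimate the flux through each annulus with a negative power test function, as in the $L^1$ estimates of [14], and then add the estimates over all scales.

For (b), it suffices to consider the Dirichlet solution $u$ on $B_R$ with datum $\min(u_0,k)1_{B_{R_0}}$. Choose $k$ so that this datum has mass at least $Q/2$. Suppose that $\int u(t)\,d\nu<Q/4$.

Fix $r\in[R_0,R/4]$. Test the equation with a cutoff equal to $1$ on $B_{2r}$ and $0$ outside $B_{3r}$. This gives
$$\frac Q4\le\frac1r\int_0^t\!\!\int_{B_{3r}\setminus B_{2r}}|\nabla u^q|^{p-1}d\mu\,ds. \tag{16}$$
Below, $\iint$ denotes integration over $\mathcal A_r\times(0,t)$ with respect to $d\mu\,ds$, where $\mathcal A_r=B_{4r}\setminus\overline{B_r}$. Put
$$L=\frac1{tV(r)}\iint u,\qquad f=1+(u/L)^q,\qquad X=\frac{tV(r)L^{1+\delta}}{r^p},\qquad a=\frac{-\delta}{1+\delta}>0 .$$
By (16), $L>0$. Since $f\geq1$ and $(p-1)(1+a)=1/q$,
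$$\iint f^{p-1-a}\le\iint f^{(p-1)(1+a)}\le CtV(r). \tag{17}$$

Choose a cutoff $0\le\eta\le1$ with compact support in $\mathcal A_r$, equal to $1$ on $B_{3r}\setminus B_{2r}$, with $|\nabla\eta|\le2/r$. Apply Proposition 4(c) to $b(x,s)=-\eta^p(1+(s/L)^q)^{-a}$. Since $0\le-b\le1$, we get
$$L^{1+\delta}\iint\Big(a\eta^pf^{-a-1}|\nabla f|^p-p\eta^{p-1}f^{-a}|\nabla f|^{p-1}|\nabla\eta|\Big)\le Q .$$
Young's inequality and (17) give
$$L^{1+\delta}\iint\eta^pf^{-a-1}|\nabla f|^p\le C(Q+X).$$
Hölder's inequality in (16), together with (17), now yields $Q\le C(Q+X)^{1/p'}X^{1/p}$. Hence $X\ge cQ$, and so
$$\frac1t\int_0^t\!\!\int_{\mathcal A_r}u\,d\nu\,ds\ge\rho(4r)V(r)L\ge c\Big(\frac{Q\psi(4r)}t\Big)^{1/(1+\delta)}.$$

Sum over the disjoint annuli with $r=4^{-j}R\ge R_0$, $j\ge1$. The left sides add up to at most $Q$. Therefore
$$Q\ge c(Q/t)^{1/(1+\delta)}J(16R_0,R),$$
that is, $tQ^\delta\ge cJ(16R_0,R)^{1+\delta}$. This proves (b). Taking data supported in $B_{R_0}$ with $R_0$ small gives the second implication of Theorem 2.

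For (c), note that $\psi(r)\asymp r^{N\delta+p}$ near $0$, so $J(0,1)<\infty$. If $J(1,\infty)<\infty$, Section 4.1 gives $\mathcal G(\infty)<\infty$, and Theorem 1 gives extinction. If $J(1,\infty)=\infty$, then (b) applies at every time with $R$ large. ∎

## 5. Recovering earlier estimates

**Proof of Corollary 3.** In both cases $r^p\rho$ is almost increasing. For $\delta<0$ this follows from $(r^p\rho)^{1+\delta}=\psi\,(V/r^p)^{-\delta}$. Hence $\rho(r)V(r)/r^{\beta-p}$ is almost increasing, and (13) gives $\nu(B_R)\asymp\rho(R)V(R)$.

The hypothesis then gives $\Theta\asymp\psi$ by integration. Also $\psi(\lambda R)\asymp\psi(R)$ for each fixed $\lambda$. Apply the two implications of Theorem 2 at the radii $\lambda R$ and $R/\lambda$ respectively. For large $\lambda$, the factor $\lambda^{\beta-p}$ absorbs the constants in their conclusions. ∎

**The hypotheses of [1] imply those of Corollary 3.** By (2), $\mu(E)\le Cr|\partial E|$ whenever $\mu(E)\le V(r)$. The coarea formula for $|f|^p$ and Hölder's inequality give (FK) for $f\in W(\Omega)$ with $\mu(\Omega)\le V(r)$. For general $f$, apply Lemma 5 with $\rho=1$ to $(|f|-\ell)_+$ and let $\ell\to0$.

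The upper bound in (V), with $n=N$, follows from $rV'\le NV$. For the lower bound, put $F(k)=\int_0^kV^{-1}(s)^{-p}ds$. Then $cF\le kF'\le F$. So $F(k)/k^c$ is nondecreasing, and $V(r)^{1-c}/r^p$ is almost increasing. Thus (V) holds with $\beta=p/(1-c)$.

For $\delta>0$, take $\varepsilon=p-\alpha_2$. For $\delta<0$, the condition $\eta_0>0$ forces $\delta>-1$, so $q>0$. The function
$$r^{-\eta_0}\psi=(r^{\alpha_1}\rho\cdot r^{-N}V)^\delta\, r^{\alpha_2}\rho$$
is nondecreasing for $r>1$. For $r\le1$ it is comparable to the positive power $r^{\alpha_2+\delta\alpha_1}$. So $\varepsilon=\eta_0$ works.

Theorem 1 also turns any weighted Faber–Krahn inequality into a sup bound.

**Proposition 7.** *Let $M$ and $\rho$ be as in Theorem 1. Suppose that $\Lambda>0$ is nonincreasing and that $\Lambda(\nu\{f\ne0\})\int|f|^pd\nu\le\int|\nabla f|^pd\mu$ for all compactly supported $f\in W^{1,p}(M)$, $f\neq0$. Then*
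$$\mathcal T(v)\le C\Big(\int_0^{2v}\Lambda(s)^{-\frac1{p-1}}\frac{ds}s\Big)^{p-1},\qquad\mathcal G(v)\le C\Big(\int_0^{2v}\Big(\frac{s^\delta}{\Lambda(s)}\Big)^{\frac1{1+\delta}}\frac{ds}s\Big)^{1+\delta}.$$

*Proof.* Let $z=P_\Omega g$ with $\nu(\Omega)\le v$. For $j\geq0$ put $v_j=2^{-j}v$ and $z_j=\inf\{\ell\ge0:\nu\{z>\ell\}\le v_j\}$. Then $z_0=0$, and (11) gives
$$(z_{j+1}-z_j)^{p-1}\le\frac2{v_j\Lambda(v_j)}\int_{\{z>z_j\}}g\,d\nu .$$
For $g=1$, sum the increments. For $\int g\,d\nu\le1$, insert the same bound into
$$\int z^{1/q}d\nu\le\sum_j v_jz_{j+1}^{1/q}\le C\sum_j v_j(z_{j+1}-z_j)^{1/q},$$
where the last step is (12). ∎

Take $\rho=1$ and $N\delta+p>0$. The choice $\Lambda(s)=cs^{-p/N}$ gives the Euclidean rate of [3]. The choice $\Lambda(s)=c\max(1,s^{-p/N})$ gives extinction if $\delta<0$. If $\delta>0$, it gives $U(t,1)^\delta\le Ct^{-1}(\log t)^{p-1}$ for large $t$, which for $p=2$ is the rate of [5].

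## Appendix. Proof of Proposition 4

The arguments follow Alt–Luckhaus [15] and Otto [16].

**(c)** Put $\Phi(x,s)=\int_0^sb(x,\sigma)\,d\sigma$. By convexity, $\Phi(x,u(t+h))-\Phi(x,u(t))$ lies between
$$b(x,u(t))\,(u(t+h)-u(t))\quad\text{and}\quad b(x,u(t+h))\,(u(t+h)-u(t)).$$
Divide by $h$ and integrate over $D\times(t_1,t_2)$. As $h\downarrow0$, the difference quotients converge to $u_t$ in $L^{p'}(W(D)^*)$, and the translates of $b(\cdot,u)$ converge in $L^p(W(D))$. This gives the identity.

**(b)** Let $H_\varepsilon(\sigma)=\min(\sigma_+/\varepsilon,1)$ and $\phi=H_\varepsilon(w^q(t)-u^q(s))$. Since $0\le\phi\le w^q(t)/\varepsilon$, we have $\phi\in W(D')$ for a.e. $(t,s)$. Also $\langle Aw^q(t)-Au^q(s),\phi\rangle\ge0$. Hence
$$\langle w_t(t),\phi\rangle-\langle u_s(s),\phi\rangle\le\int g\,d\nu .$$
By (c), the left side equals
$$\partial_t\int_{D'}\int_{u(s)}^{w(t)}H_\varepsilon(\sigma^q-u^q(s))\,d\sigma\,d\nu+\partial_s\int_{D'}\int_{u(s)}^{w(t)}H_\varepsilon(w^q(t)-\sigma^q)\,d\sigma\,d\nu .$$
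As $\varepsilon\to0$, both double integrals converge boundedly to the continuous function $F(t,s)=\int(w(t)-u(s))_+d\nu$. So $(\partial_t+\partial_s)F\le\int g\,d\nu$ in distributions. Integrating along the diagonal proves (b).

**(a)** For $h>0$ and bounded $f\ge0$, minimize
$$\frac hp\int|\nabla y|^pd\mu+\int\Big(\frac q{q+1}|y|^{1+1/q}-fy\Big)d\nu$$
over $W(D)$. Truncation shows that the minimizer satisfies $0\le y\le\|f\|_\infty^q$. Thus $z=\mathcal R_hf:=y^{1/q}$ solves $z+hAz^q=f$.

Consider the operator $z\mapsto Az^q$ on those bounded $z\ge0$ for which $z^q\in W(D)$ and $Az^q\in L^\infty(D)$. Testing with $H_\varepsilon(z_1^q-z_2^q)$ shows that it is accretive in $L^1(D,\nu)$. If $f^q\in W(D)$, testing the equation for $z=\mathcal R_hf$ with $z^q-f^q$ gives
$$\int(z-f)(z^q-f^q)\,d\nu\le h\int|\nabla f^q|^pd\mu,$$
so $\mathcal R_hf\to f$ in $L^1$ as $h\to0$.

The closure of the operator is therefore accretive, its domain is dense in $L^1_+$, and its resolvents are defined on all of $L^1_+$. Under these conditions the Crandall–Liggett theorem [17] states that $u_h(t)=\mathcal R_h^{\lceil t/h\rceil}u_0$ converges in $L^1$, locally uniformly in $t$, to a continuous function $u(t)$. Clearly $0\le u\le\|u_0\|_\infty$.

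For $T/h\in\mathbb N$, testing each step with $u_h^q$ gives
$$\int_0^T\langle Au_h^q,u_h^q\rangle\,dt\le\frac1{q+1}\int\big(u_0^{q+1}-u_h(T)^{q+1}\big)d\nu .$$
So $u_h^q\rightharpoonup u^q$ in $L^p(0,T;W(D))$, and $Au_h^q\rightharpoonup-u_t$ in the dual space. By (c), the right side converges to $\int_0^T\langle-u_t,u^q\rangle\,dt$. Minty's monotonicity argument then gives $Au^q=-u_t$.

Uniqueness follows from (b). So does monotonicity of the mass, by comparison with the zero solution. Monotonicity of the sup norm follows from uniqueness and the bound $u\le\|u_0\|_\infty$. ∎
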